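\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem,array}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\title{\bf On self-similar actions of Demushkin groups\\ on the $p$-ary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\ep}{\hfill$\square$\par\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theorembodyfont{\rm}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{\noindent{\sc Proof:}}{\ep}
\numberwithin{equation}{section}

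\begin{document}
\maketitle

\begin{abstract}
Noseda and Snopce asked whether a Demushkin pro-$p$ group admits a faithful
self-similar action on a $p$-ary tree. We prove that it does when $p$ is odd and the
rank is at least $22$, and when $p=2$ and the rank is even and at least $28$.
In particular, for $p\ges 23$, the maximal pro-$p$ Galois group of every finite
extension of $\Q_p$ that contains a primitive $p$-th root of unity is hereditarily
self-similar of index $p$. Some restriction is necessary: the maximal pro-$2$ Galois
group of $\Q_2$ has no such action. We also show that in rank at least $3$ every such
action comes from an isomorphism between two maximal subgroups, and is transitive on
all the levels of the tree.
\end{abstract}

{\let\thefootnote\relax
\footnotetext{\textit{Mathematics Subject Classification (2020):} Primary 20E18, 20E08; Secondary 11S20.}
\footnotetext{\textit{Key words:} self-similar group, Demushkin group, virtual endomorphism,
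maximal pro-$p$ Galois group, Fox derivative.}}

\tableofcontents

\section*{Introduction}

A group $G$ is \textbf{self-similar of index $n$} if it has a faithful self-similar action on
the rooted $n$-ary tree that is transitive on the first level. Equivalently, there is a
homomorphism $\varphi:H\to G$, defined on a subgroup $H$ of index $n$, which is \textbf{simple}:
the only normal subgroup $N$ of $G$ with $N\subseteq H$ and $\varphi(N)\subseteq N$ is the trivial
one. Such a homomorphism is called a simple virtual endomorphism of index $n$; see \cite{Nek05}
and \cite[Proposition 1.3]{NS19}. A finitely generated pro-$p$ group is
\textbf{hereditarily self-similar of index $p$} if all its open subgroups are self-similar
of index $p$. It is \textbf{strongly} hereditarily self-similar of index $p$ if the same holds for
all its non-trivial finitely generated closed subgroups.

The smallest possible index, $p$, imposes strong restrictions, and Noseda and Snopce found that
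they are related to Galois theory. A non-trivial torsion-free $p$-adic analytic pro-$p$ group of
dimension less than $p$ is strongly hereditarily self-similar of index $p$ exactly when it is the
maximal pro-$p$ Galois group $G_\K(p)$ of a field $\K$ containing a primitive $p$-th root of unity.
This was proved for solvable groups in \cite{NS22} and in general in \cite{NS23}. Other results on
self-similar analytic groups appear in \cite{WZ23,LN24}.

The maximal pro-$p$ Galois groups of local fields lie outside this theory. If $\K$ is a finite
extension of $\Q_p$ containing a primitive $p$-th root of unity, then $G_\K(p)$ is a Demushkin group
of rank $[\K:\Q_p]+2$, and it is not analytic. Question 5 of \cite{NS22} asks whether Demushkin
groups are self-similar of index $p$. The infinite ones of rank $2$ are, by
\cite[Proposition 1.5]{NS19}; as far as we know, no case of larger rank had been decided.
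Our main result is an affirmative answer in large even rank. Recall that the abelianization of a
Demushkin group of rank $d$ has the form $\Z_p/q\Z_p\times\Z_p^{d-1}$, where $q$ is $0$ or a power
of $p$, and that $d$ is even when $q\neq2$.

\begin{theoremx}\label{tA}
Let $p$ be a prime, and let $G$ be a Demushkin pro-$p$ group with invariants $d$ and $q$.
Assume that $q\neq 2$ and $d\ges 22$, or that $d$ is even and $d\ges 28$.
Then $G$ is hereditarily self-similar of index $p$.
\end{theoremx}

\noindent
The bounds do not depend on $p$. The theorem applies to the pro-$p$ completion of every closed
orientable surface group of genus at least $11$, and it has the following arithmetic consequence.

\begin{theoremx}\label{tB}
Let $\K$ be a finite extension of $\Q_p$ that contains a primitive $p$-th root of unity.
If $p\ges 23$, then $G_\K(p)$ is hereditarily self-similar of index $p$.
The same holds if $p$ is odd and $[\K:\Q_p]\ges 20$, and if $p=2$ and $[\K:\Q_2]$ is even and at
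least $26$.
\end{theoremx}

On the other hand, the answer is not always affirmative.

\begin{theoremx}\label{tC}
A Demushkin pro-$2$ group of rank $3$ whose orientation character has non-procyclic image is not
self-similar of index $2$. In particular, $G_{\Q_2}(2)$ has no faithful self-similar action on the
binary tree.
\end{theoremx}

The last result explains why there is so little freedom in constructing these actions.

\begin{theoremx}\label{tD}
Let $G$ be a Demushkin pro-$p$ group of rank at least $3$. Every simple virtual endomorphism of $G$
of index $p$ is an isomorphism between two distinct maximal subgroups of $G$, and the associated
action is transitive on every level of the $p$-ary tree.
\end{theoremx}

\noindent
Thus a single isomorphism between two maximal subgroups has to exclude all the non-trivial closed
normal subgroups. Self-similar actions of discrete arithmetic groups, such as those of \cite{Ka12},
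do not settle this, since a simple virtual endomorphism need not remain simple after completion.
The same difficulty occurs in the study of commensurators of free pro-$p$ groups
\cite[Theorem H and the discussion around it]{BELRVW}. Our results leave open the remaining even
ranks and, apart from Theorem \ref{tC}, the odd ranks; see Section \ref{sopen}.

\bigskip
\noindent\textbf{Main strategy and outline of the paper.}
We choose a quotient $A=G/K$ that is free on two of the generators of $G$, and we define an
isomorphism $\varphi:H_1\to H_2$ between maximal subgroups by matching the handles of two
presentations. It has two properties. First, $\varphi^{-1}$ restricts to a contracting endomorphism
of $K$, so that $K$ contains no non-trivial invariant subgroup. Second, every invariant normal
subgroup $N$ lies in $K$. To see this we consider the Fox derivatives of the elements of $N$, which
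are power series in two non-commuting variables, and we show that $\varphi$ produces from any
non-zero one a strictly smaller one. The basic step is to send a commutator to a generator, as in the
usual self-similar action of the lamplighter group \cite{GZ01}. The other generators serve to repeat
this step indefinitely without cancellation.

Section \ref{sfree} contains preliminary results on free pro-$p$ groups. In Section \ref{smain} we
construct $\varphi$ and prove that it is simple (\textbf{Theorem \ref{tmain}}). The theorems above are
proved in Section \ref{sgroups}, and Section \ref{sopen} lists some open problems.

\bigskip
\noindent\textbf{Notation.}
Subgroups and submodules are closed, and generation is understood topologically. Homomorphisms
between finitely generated pro-$p$ groups are automatically continuous. We write
$[g,h]=ghg^{-1}h^{-1}$, and we denote by $\Phi(G)$ the Frattini subgroup, by
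$G=\gamma_1(G)\supseteq\gamma_2(G)\supseteq\cdots$ the lower central series, and by $\varepsilon$ the
augmentation of a completed group algebra.

\section{Results on free pro-$p$ groups}\label{sfree}

\subsection{Standard bases}

For $\theta\in1+p\Z_p$ put $h(x,x';\theta)=(x')^{-\theta}xx'x^{-1}$. Let $E$ be a free pro-$p$ group
and $R\in E$. A \textbf{standard basis} for $R$ is a basis $x_1,x_1',\dots,x_m,x_m'$ of $E$, together
with $\theta_1,\dots,\theta_m\in1+p\Z_p$, such that
\[
R=h(x_1,x_1';\theta_1)\cdots h(x_m,x_m';\theta_m).
\]
We then call $\an{x_1,x_1',\dots,x_m,x_m'\mid R}$ a \textbf{standard presentation}. The pair
$(x_j,x_j')$ is a \textbf{handle}, with \textbf{longitude} $x_j$, \textbf{meridian} $x_j'$ and
\textbf{twist} $\theta_j$. It is \textbf{twisted} if $\theta_j\ne1$. We name a handle by its
longitude. Let $Y$ be the normal closure of the meridians. The group $F=E/Y$ is free on the
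longitudes, and we define $\theta:F\to1+p\Z_p$ by $\theta(x_j)=\theta_j$.

\begin{remark}\label{rmoves}
Two operations carry a standard basis for $R$ to another one.
\begin{enumerate}
\item The handles can be reordered arbitrarily, at the cost of conjugating them by elements of $Y$.
Indeed, $h_1h_2=h_2(h_2^{-1}h_1h_2)$, and every factor of $R$ lies in $Y$.
\item An untwisted handle $(x,x')$ can be \textbf{flipped}, that is, replaced by
$(x',(x')^{-1}x^{-1}x')$. This does not change $h(x,x';1)$.
\end{enumerate}
\end{remark}

The next lemma is a twisted form of handle sliding. Its proof uses successive approximation, as in
the classification of Demushkin groups \cite{Lab67}; for related results on free quotients see
\cite{So74,Wi01}. The module $Y^{\ab}$ is free over $\Z_p[[F]]$ on the meridians. Let $\mathfrak a$ be
the kernel of the ring homomorphism $\Z_p[[F]]\to\Z_p$ induced by $\theta$. The automorphism
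$g\mapsto\theta(g)g$ of $\Z_p[[F]]$ carries $\mathfrak a$ to the augmentation ideal. Hence, for any
basis $f_1,\dots,f_m$ of $F$, the elements $f_k-\theta(f_k)$ form a basis of $\mathfrak a$ as a right
module.

\begin{lemma}\label{lslide}
Let $f_1,\dots,f_m$ be a basis of $F$, and let $(D_{kj})$ be the invertible matrix over $\Z_p[[F]]$
such that $x_j-\theta_j=\sum_k(f_k-\theta(f_k))D_{kj}$. There is a standard basis
$\xi_1,\xi_1',\dots,\xi_m,\xi_m'$ for $R$, with twists $\theta(f_k)$, for which the following holds.
\begin{enumerate}
\item We have $\xi_kY=f_k$ and $\xi_k'\in Y$, and $\xi'_k=\sum_jD_{kj}x_j'$ in $Y^{\ab}$.
\item If all the $\theta_j$ equal $1$, then the class of $\xi_k$ in $E^{\ab}$ lies in the span of
$x_1,\dots,x_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi_k\in\an{x_1,\dots,x_m}$ and $\xi'_k\in Y$ that satisfy (1). Any elements satisfying (1)
form a basis of $E$. Put $R'=\prod_k h(\xi_k,\xi_k';\theta(f_k))$. In $Y^{\ab}$ we have
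\[
R=\sum_j(x_j-\theta_j)x_j'=\sum_k(f_k-\theta(f_k))\xi_k'=R'.
\]
Suppose that $R\equiv R'$ modulo $\gamma_n(Y)$, where $n\ges2$, and let
$L_n=\gamma_n(Y)/\gamma_{n+1}(Y)$. Replace $\xi_k$ by $\sigma_k\xi_k$ and $\xi_k'$ by $\xi_k'\tau_k$,
with $\sigma_k\in\gamma_{n-1}(Y)$ and $\tau_k\in\gamma_n(Y)$. This preserves (1), and it changes $R'$
by the element
\begin{equation}\label{echange}
\sum_k(f_k-\theta(f_k))\tau_k+\sum_k[\sigma_k,f_k\xi_k']
\end{equation}
of $L_n$. The first sum ranges over $\mathfrak aL_n$. Moreover, $L_n$ is generated by the elements
$[\sigma,g\xi_k']$ with $\sigma\in L_{n-1}$ and $g\in F$, and
\begin{equation}\label{ereduce}
[\sigma,g\xi_k']\equiv\theta(gf_k^{-1})\,[f_kg^{-1}\sigma,f_k\xi_k']\pmod{\mathfrak aL_n}.
\end{equation}
So (\ref{echange}) takes every value in $L_n$, and we can achieve $R\equiv R'$ modulo
$\gamma_{n+1}(Y)$. Passing to the limit gives a standard basis that satisfies (1).

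Assume now that all the twists are $1$. Only the step $n=2$ can change the class of $\xi_k$ in
$E^{\ab}$. Before this step we have $x_j=\sum_k\varepsilon(D_{kj})\xi_k$ and
$\xi_k'=\sum_j\varepsilon(D_{kj})x_j'$ in $E^{\ab}$. Hence $R$ and $R'$ have the same class
$\sum_jx_j\wedge x_j'$ in $\gamma_2(E)/\gamma_3(E)=\bigwedge^2E^{\ab}$. The quotient
$L_2/[\mathfrak aY^{\ab},Y^{\ab}]$ is spanned by the $[x_i',x_j']$ with $i<j$, which are independent in
$\bigwedge^2E^{\ab}$. Therefore the class of $R^{-1}R'$ lies in $[\mathfrak aY^{\ab},Y^{\ab}]$. By
(\ref{ereduce}) we may take each $\sigma_k$ with class in $\mathfrak aY^{\ab}$, and such an element is
trivial in $E^{\ab}$.
\end{proof}

\begin{lemma}\label{lcover}
Let $G$ have a standard presentation, and let $(x,x')$ be an untwisted handle. Let $H$ be the kernel
of the map $G\to\Z/p\Z$ that sends $x$ to $1$ and the other generators to $0$. Then $H$ has a standard
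presentation whose handles are the untwisted handle $(x^p,x')$ and, for every other handle $(z,z')$,
the $p$ \textbf{copies} $(x^izx^{-i},x^iz'x^{-i})$, $0\les i<p$, with the twist of $(z,z')$.
\end{lemma}

\begin{proof}
After a cyclic permutation the relator is $h(x,x';1)R_0$. Put $R_i=x^iR_0x^{-i}$. The
Reidemeister--Schreier relations of $H$ are
\begin{equation}\label{eRS}
x^{i+1}x'x^{-(i+1)}=(x^ix'x^{-i})\,R_i^{-1}\qquad(0\les i<p).
\end{equation}
Eliminating $x^ix'x^{-i}$ for $0<i<p$ leaves the relator $h(x^p,x';1)R_{p-1}\cdots R_0$.
\end{proof}

\subsection{A lemma on power series}\label{sseries}

Let $A$ be the free pro-$p$ group on $b,c$, and let $\Lambda=\F_p[[A]]$. This is the ring of power
series in the non-commuting variables $B=b-1$ and $C=c-1$. The \textbf{weight} of a monomial is its
degree in $C$. For $g\in\Lambda$ let $v(g)$ be the least weight of a monomial that occurs in $g$, with
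$v(0)=\infty$. For $g\neq0$ let $\nu(g)$ be the largest $k$ such that all the monomials of weight
$v(g)$ that occur in $g$ end with $B^k$.

Let $A_2$ be the subgroup of index $p$ with basis $c^p$ and $c^ibc^{-i}$, $0\les i<p$, and let
$\Lambda_2=\F_p[[A_2]]$. Define $\rho:A_2\to A$ by
\[
\rho(c^p)=1,\qquad\rho(c^ibc^{-i})=c^ib\qquad(0\les i<p),
\]
and extend it to $\Lambda_2$. Each $g\in\Lambda$ is uniquely $\sum_{i=0}^{p-1}g_ic^i$ with
$g_i\in\Lambda_2$. We put $\rho_i(g)=\rho(g_i)$ and $\rho_*(g)=\sum_i\rho_i(g)$.

\begin{lemma}\label{lseries}
Let $g\in\Lambda$ and $n\ges0$.
\begin{enumerate}
\item We have $v(g)\les v(\rho_*(g))$.
\item Assume that $v(\rho_*(g))=n$, that $v(g)\ges n$, and that $v(\rho_i(g))\ges n$ for $0<i<p$.
Then $v(g)=n$ and $\nu(g)\les\nu(\rho_*(g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the right $\Lambda$-module $M=\Lambda\otimes_{\Lambda_2}\Lambda$, where $\Lambda_2$ acts on the
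first factor through $\rho$. Identify $M$ with $\Lambda[\tau]/(\tau^p-1)$, with $\tau$ central, by
$f\otimes c^i\mapsto f\tau^i$. Then $1\cdot g=\sum_i\rho_i(g)\tau^i$. The element $c$ acts as
multiplication by $\tau$, and $(f\tau^i)\cdot b=f(c\tau)^ib$ for $0\les i<p$. In terms of
$\omega=\tau-1$ we have $M=\bigoplus_{j<p}\Lambda\omega^j$ and
\[
(f\omega^j)\cdot C=f\omega^{j+1},\qquad(f\omega^j)\cdot b=f(C+c\omega)^jb\qquad(0\les j<p).
\]
The coefficient of $\omega^0$ in $1\cdot g$ is $\rho_*(g)$. Let $M_n$ consist of the sums
$\sum f_j\omega^j$ with $v(f_j)+j\ges n$ for all $j$. Then $M_n\cdot B\subseteq M_n$ and
$M_n\cdot C\subseteq M_{n+1}$. Hence $v(g)\ges n$ implies $1\cdot g\in M_n$, which proves (1).

In (2) we get $v(g)=n$ from (1). On $M_n/M_{n+1}$, the element $B$ sends $f\omega^j$ to $fB\omega^j$
plus terms of lower degree in $\omega$. So it preserves the $\omega$-degree of each non-zero element.
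For $j\ges1$, the coefficient of $\omega^j$ in $1\cdot g$ is a linear combination of the $\rho_i(g)$
with $i\ges1$. By hypothesis, the class of $1\cdot g$ in $M_n/M_{n+1}$ is therefore that of
$\rho_*(g)\omega^0$. Put $k=\nu(g)$, and write $g=g'B^k+g''$ with $v(g')=n$ and $v(g'')>n$. The class
of $1\cdot g'$ must have $\omega$-degree $0$; call it $f\omega^0$. Then $\rho_*(g)$ and $fB^k$ have the
same terms of weight $n$, so that $\nu(\rho_*(g))\ges k$.
\end{proof}

\section{A simple virtual endomorphism}\label{smain}

This section is devoted to the following result.

\begin{theorem}\label{tmain}
Let $G$ be a pro-$p$ group with a standard presentation. Assume that there are at least $11$ handles,
of which at most one is twisted; or that $p=2$ and there are at least $14$ handles, of which at most two
are twisted. Then there is a simple isomorphism between two maximal subgroups of $G$.
\end{theorem}

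\noindent
Sections \ref{sconstr}--\ref{sinv} treat the first case, and Section \ref{stwo} treats the second.

\subsection{The construction}\label{sconstr}

Call the longitudes
\[
b,\ c,\quad a,\ r,\ s,\ t,\ y_1,\dots,y_5,\ z_1,\dots,z_k\qquad(k\ges0),
\]
where only $b$ may be twisted. The meridian of $x$ is $x'$. The longitudes other than $b$ and $c$ are
called \textbf{markers}. From now on $Y$ is the normal closure of the meridians in $G$, and $F=G/Y$.

Let $K$ be the kernel of the map $G\to A$ that fixes $b,c$ and kills the other generators. Then
$Y\subseteq K$. Conjugation makes $U=K/\Phi(K)$ a left $\Lambda$-module, generated by the markers and
the meridians. Let $U_Y$ be the image of $Y$ in $U$.

Let $H_1$ and $H_2$ be the subgroups that Lemma \ref{lcover} associates with $a$ and with $c$,
respectively, and let $F_1,F_2$ be their images in $F$. We write
\[
x[i]=a^ixa^{-i}\quad(x\ne a),\qquad\hat x[i]=c^ixc^{-i}\quad(x\neq c),\qquad0\les i<p,
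\]
for the longitudes of the copies. The group $F_1$ is free on $a^p$ and the $x[i]$, and $F_2$ is free on
$c^p$ and the $\hat x[i]$. We shall reorder handles freely by Remark \ref{rmoves}(1). This changes
neither the image of a generator in $F$ nor, for a generator in $K$, its class in $U$.

\medskip
\noindent\textit{A presentation of $H_1$.}
Apply Lemma \ref{lslide} to three blocks of handles: the copies of $b$, the copies of $c$, and the
copies of all the markers taken together. We choose the new longitudes $x\an{i}$ so that, in $F$,
\[
x\an0=x[0],\qquad x\an i=x[i]\,x[0]^{-1}\quad(0<i<p),
\]
with the single exception
\[
y_5\an1=y_5[1]\,y_5[0]^{-1}\,\bigl[r[0],s[0]\bigr]^{-1}.
\]
The handle $(a^p,a')$ is left as it is. Only $b\an0$ can be twisted.

\begin{lemma}\label{lclasses}
Let $0<i<p$. The classes in $U$ of the new generators of $H_1$ are as follows.
\begin{enumerate}
\item For a marker $x\ne a$, the handle $x\an0$ has classes $(x,0)$, and the handle $x\an i$ has
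classes $(0,x')$. The handle $a^p$ has classes $(0,a')$.
\item For $x\in\{b,c\}$, the longitude $x\an0$ is not in $K$, and its meridian has class $0$. The
longitude $x\an i$ has class in $\Lambda a+U_Y$, and its meridian has class in $\Lambda x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a\in K$, the class of $a^p$ is $0$, and conjugation by $a$ is trivial on $U$. Apart from the
exception, $x[i]=x\an ix\an0$ in $F$, so that
\[
x[i]-\theta(x)=(x\an i-1)\,x\an0+(x\an0-\theta(x)).
\]
By Lemma \ref{lslide}(1), the meridian of $x\an0$ has the class of $\sum_{i=0}^{p-1}a^ix'a^{-i}$, which
is $px'=0$, and the meridian of $x\an i$ has class $x\cdot x'$.

The block of the markers lies in $K$, so its map to $U$ factors through its abelianization. Hence the
exceptional commutator has no effect on classes, and Lemma \ref{lslide}(2) gives the classes of the
longitudes in (1). Finally, for $x\in\{b,c\}$ we have $x\an i\equiv[a^i,x]$ modulo $Y$.
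\end{proof}

\noindent\textit{A presentation of $H_2$.}
Apply Lemma \ref{lslide} to the $p$ copies of each handle separately. We choose the new longitudes so
that, in $F$,
\[
\hat x\an0=\hat x[0],\qquad\hat x\an i=\hat x[i]\,\hat x[0]^{-1}\quad(0<i<p),
\]
with the exception $\hat b\an i=\hat b[i]\,\hat b[0]^{-1}\,\hat b\an1^{-i}$ for $2\les i<p$. We abbreviate
$\hat x\an0$ to $\hat x$. Only $\hat b$ can be twisted, and it has the same twist as $b\an0$.

\medskip
\noindent\textit{The matching.}
Put $(\mu_1,\mu_2,\mu_3,\mu_4)=(r,t,a,s)$ and $z_{k+1}=t$. We match handles according to the table
below, in which $2\les i<p$, $1\les j\les4$ and $1\les l\les k$. The last two columns record Lemma
\ref{lclasses} for the handle of $H_1$. An entry $x$ means a class in $\Lambda x+U_Y$, an entry $x'$
means a class in $\Lambda x'$, and an entry $0$ means the zero class.
\[
\renewcommand{\arraystretch}{1.15}
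\begin{array}{l|l|c|c}
\text{handle of }H_2&\text{handle of }H_1&\text{longitude}&\text{meridian}\\\hline
\hat b&b\an0&\text{not in }K&0\\
\hat b\an1&c\an0&\text{not in }K&0\\
\hat r&b\an1&a&b'\\
\hat t&r\an0&r&0\\
\hat s&t\an1&0&t'\\
\hat a&s\an0&s&0\\
\hat y_1&c\an1&a&c'\\
\hat y_{j+1}&y_j\an1&0&y_j'\\
\hat\mu_j\an1&y_j\an0&y_j&0\\
\hat\mu_j\an i&y_j\an i&0&y_j'\\\hline
\hat y_1\an i&c\an i&a&c'\\
\hat y_2\an i&b\an i&a&b'\\
\hat y_1\an1&y_5\an0&y_5&0\\
c^p&z_1\an0&z_1&0\\
\hat z_l&z_{l+1}\an0&z_{l+1}&0
\end{array}
\]
The handles that do not appear in the table are the following, where $0<i<p$.
\begin{itemize}
\item In $H_1$: the handles $a^p$, $r\an i$, $s\an i$, $y_5\an i$, $z_l\an i$, and $t\an i$ with $i\ges2$.
\item In $H_2$: the handles $\hat y_2\an1$, $\hat y_3\an i$, $\hat y_4\an i$, $\hat y_5\an i$,
$\hat z_l\an i$, and $\hat b\an i$ with $i\ges2$.
\end{itemize}
Each list consists of $(k+4)(p-1)$ untwisted handles, and we match the two lists arbitrarily.

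Reorder the handles of $H_1$ to agree with the matching, and then \textit{flip} those in the first list.
Matched handles have equal twists. Hence sending each longitude and meridian to its partner defines an
isomorphism
\[
\varphi:H_1\longrightarrow H_2.
\]
By Lemma \ref{lclasses}, in each flipped handle the new longitude has class in $U_Y$ and the new meridian
has class $0$.

\subsection{Contraction of the kernel}\label{scontr}

\begin{proposition}\label{pcontr}
If $N\subseteq K\cap H_1$ and $\varphi(N)\subseteq N$, then $N$ is trivial.
\end{proposition}

\begin{proof}
Let $\psi=\varphi^{-1}$. We have $K\subseteq H_2$ and $H_2/K=A_2$. So $K$ is the normal closure in $H_2$
of all the new generators except the longitudes $c^p$ and $\hat b\an i$, $0\les i<p$. The only generators
of $H_1$ outside $K$ are the longitudes $b\an0$ and $c\an0$, which are the images under $\psi$ of $\hat b$
and $\hat b\an1$. Thus $\psi(K)\subseteq K$. The induced map on $U$, again denoted by $\psi$, satisfies
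$\psi(h\cdot w)=\psi(h)\cdot\psi(w)$ for $h\in H_2$ and $w\in U$. It therefore sends the
$\Lambda_2$-span of a set into the $\Lambda$-span of its image.

Order the generators of $U$ as follows:
\begin{gather*}
z_1\succ\dots\succ z_k\succ t\succ r\succ y_1\succ y_2\succ a\succ s\succ y_3\succ y_4\succ y_5\\
{}\succ s'\succ a'\succ t'\succ r'\succ y_5'\succ\dots\succ y_1'\succ z_1'\succ\dots\succ z_k'\succ c'\succ b'.
\end{gather*}
Let $U_{\prec w}$ be the submodule generated by the generators smaller than $w$. We claim that
$\psi(\Lambda w)\subseteq U_{\prec w}$ for each generator $w$.

The module $\Lambda w$ is spanned over $\Lambda_2$ by the classes of the $c^iwc^{-i}$, $0\les i<p$.
Suppose that $w=x'\neq c'$. Since the matrix in Lemma \ref{lslide} is invertible, these classes lie in the
$\Lambda_2$-span of the meridians of the handles $\hat x\an i$. By the last column of the table, and the
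observation on flipped handles, $\psi$ sends these meridians into $U_{\prec x'}$. In particular,
$\psi(\Lambda b')=0$.

Suppose that $w=x$ is a marker. Then the classes lie in the span of the longitudes and meridians of the
handles $\hat x\an i$. By the table and the same observation, $\psi$ sends all of these into
$U_{\prec x}$; note that $U_Y\subseteq U_{\prec x}$.

Finally, consider (\ref{eRS}) for the handle $c$. The class of $R_0$ in $U$ is $(b-1)b'$, so that
$\Lambda c'\subseteq\Lambda_2c'+\Lambda b'$. Since $\psi(c')=0$ by the table, $\psi(\Lambda c')=0$. The
claim is proved.

It follows that $\psi^m(K)\subseteq\Phi(K)$ for some $m$. Hence $\psi^{mn}(K)$ lies in the $n$-th term of
the Frattini series of $K$, and $\bigcap_n\psi^n(K)=1$. If $w\in N$, then $\varphi^n(w)\in K$ for all $n$,
so $w$ lies in this intersection.
\end{proof}

\subsection{Invariant normal subgroups lie in the kernel}\label{sinv}

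We use Fox derivatives \cite{Fox53}. For a free pro-$p$ group with a given basis, they are the continuous
linear operators $\partial_x$ on the completed group algebra over $\F_p$ defined by
$f-\varepsilon(f)=\sum_x(\partial_xf)(x-1)$. They satisfy
\[
\partial_x(fg)=f\,\partial_xg+\varepsilon(g)\,\partial_xf,\qquad
\partial_y\pi(f)=\sum_x\pi(\partial_xf)\,\partial_y\pi(x),
\]
where $\pi$ is any homomorphism to another free pro-$p$ group with a given basis.

Let $Q$ be the free pro-$p$ group on the longitudes of $H_2$ that appear in the upper part of the table.
Let $\pi_2:H_2\to Q$ fix them and kill all the other generators, and put $\pi_1=\pi_2\varphi$. These maps
factor through $F_2$ and $F_1$, respectively. We have $\pi_2(\hat b[i])=\hat b\an1^i\,\hat b$. Reading off
the table, and with $1\les j\les4$, we find
\begin{equation}\label{epi}
\begin{gathered}
\pi_1(b[1])=\hat r\,\hat b,\qquad\pi_1(c[1])=\hat y_1\,\hat b\an1,\qquad
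\pi_1(b[i])=\hat b,\quad\pi_1(c[i])=\hat b\an1\quad(i\neq1),\\
\pi_1(r[i])=\hat t,\qquad\pi_1(s[i])=\hat a,\qquad\pi_1(t[1])=\hat s,\qquad
\pi_1(y_5[1])=[\hat t,\hat a],\\
\pi_1(y_j[0])=\hat\mu_j\an1,\qquad\pi_1(y_j[1])=\hat y_{j+1}\,\hat\mu_j\an1,\qquad
\pi_1(y_j[i])=\hat\mu_j\an i\,\hat\mu_j\an1\quad(i\ges2).
\end{gathered}
\end{equation}
The other members of the basis $\{a^p,x[i]\}$ of $F_1$ are sent to $1$.

A bar denotes the projection $F\to A$. It also denotes the map $Q\to A$ that sends $\hat b$ to $b$, sends
$\hat b\an1$ to $c$, and kills the other generators. Then
\begin{equation}\label{ebar}
\overline{\pi_1(f)}=\bar f\quad(f\in\F_p[[F_1]]),\qquad
\overline{\pi_2(f)}=\rho(\bar f)\quad(f\in\F_p[[F_2]]).
\end{equation}
We write $d_xf=\overline{\partial_xf}\in\Lambda$. The subscript shows which group and basis are meant: $x$
refers to $F$, $x[i]$ to $F_1$, $\hat x[i]$ to $F_2$, and $\hat x$ or $\hat x\an i$ to $Q$. Elements of $G$
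are differentiated through their images in $F$.

Fix a normal subgroup $N$ of $G$ with $N\subseteq H_1$ and $\varphi(N)\subseteq N$. Define the following
$\F_p$-subspaces of $\Lambda$, where $x$ is a marker in the first definition and any longitude other than
$a$ in the third:
\[
S_x=\mathrm{span}\{d_xw:w\in N\},\qquad S_{ta}=\mathrm{span}\{d_t\partial_aw:w\in N\},\qquad
T_x=\mathrm{span}\{d_{x[1]}w:w\in N\}.
\]

\begin{lemma}\label{lincl}
For $w\in N$ and all $i$ we have $d_{x[i]}w\in T_x$. Moreover, $S_x\subseteq T_x$ for each marker $x\neq a$,
and
\[
S_a\subseteq T_bB+T_cC,\qquad S_{ta}\subseteq T_t.
\]
\end{lemma}

\begin{proof}
Conjugation by $a$ sends $x[i]$ to $x[i+1]$ for $i<p-1$, and sends $x[p-1]$ to $a^px[0]a^{-p}$. Since
$\bar a=1$, the chain rule gives
\begin{equation}\label{eshift}
d_{x[i+1]}(awa^{-1})=d_{x[i]}w,
\end{equation}
with indices modulo $p$. This proves the first assertion. Next, let $\alpha_i=1+a+\dots+a^{i-1}$. For
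$x\ne a$ the chain rule gives
\[
\partial_xw=\sum_i(\partial_{x[i]}w)\,a^i,\qquad
\partial_aw=(\partial_{a^p}w)\,\alpha_p+\sum_{x,i}(\partial_{x[i]}w)(1-x[i])\,\alpha_i.
\]
Since $\bar\alpha_i=\varepsilon(\alpha_i)=i$, we obtain
\[
d_xw=\sum_id_{x[i]}w,\qquad
d_aw=-\sum_ii\,\bigl((d_{b[i]}w)B+(d_{c[i]}w)C\bigr),\qquad
d_t\partial_aw=-\sum_ii\,d_{t[i]}w,
\]
from which the inclusions follow.
\end{proof}

\begin{lemma}\label{ldown}
Let $f\in\F_p[[F_2]]$ and $x\in\{a,r,s,t,y_1,\dots,y_5\}$. Then
\[
\rho_*(d_xf)=d_{\hat x}\pi_2(f),\qquad\rho_*(d_t\partial_af)=d_{\hat t}\partial_{\hat a}\pi_2(f).
\]
If $x\in\{a,r,s,t\}$ and $0<i<p$, then $\rho_i(d_xf)=d_{\hat x\an i}\pi_2(f)$.
\end{lemma}

\begin{proof}
We have $\partial_xf=\sum_i(\partial_{\hat x[i]}f)c^i$. By (\ref{ebar}), it follows that
$\rho_i(d_xf)=\overline{\pi_2(\partial_{\hat x[i]}f)}$. Now $\pi_2(\hat x[i])=\hat x\an i\,\hat x$ if
$x\in\{a,r,s,t\}$ and $i>0$, while $\pi_2(\hat x[i])=\hat x$ in the other cases. The chain rule gives the two
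formulas of first order.

Put $f_i=\partial_{\hat a[i]}f$. Then
\[
\partial_af=\sum_if_ic^i,\qquad
\partial_{\hat a}\pi_2(f)=\pi_2(f_0)+\sum_{i>0}\pi_2(f_i)\,\hat a\an i.
\]
Right multiplication by $c^i$ does not affect $d_t$, and right multiplication by $\hat a\an i$ does not
affect $d_{\hat t}$. So the remaining formula follows from the first one, applied to the $f_i$ with $x=t$.
\end{proof}

For subspaces $X,X'$ of $\Lambda$ we write $X\to X'$ if every $g\in X$ has the form $\rho_*(g')$ with
$g'\in X'$. We write $X\Rightarrow X'$ if, in addition, $g'$ can be chosen so that
$\rho_i(g')\in T_{y_1}+\dots+T_{y_4}$ for $0<i<p$.

\begin{lemma}\label{larrows}
We have
\begin{gather*}
T_b\Rightarrow S_r,\qquad S_r\Rightarrow S_t,\qquad T_t\Rightarrow S_s,\qquad S_s\Rightarrow S_a,\\
T_c\to S_{y_1},\qquad T_{y_j}\to S_{y_{j+1}}\quad(1\les j\les4),\qquad S_{y_5}\to S_{ta}.
\end{gather*}
\end{lemma}

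\begin{proof}
All the first derivatives of $[\hat t,\hat a]$ vanish in $\Lambda$. Hence (\ref{epi}), (\ref{ebar}) and the
chain rule give the following identities of maps on $\F_p[[F_1]]$:
\begin{gather*}
d_{\hat r}\pi_1=d_{b[1]},\qquad d_{\hat t}\pi_1=d_r,\qquad d_{\hat s}\pi_1=d_{t[1]},\qquad
d_{\hat a}\pi_1=d_s,\\
d_{\hat y_1}\pi_1=d_{c[1]},\qquad d_{\hat y_{j+1}}\pi_1=d_{y_j[1]},\qquad
d_{\hat\mu_j\an1}\pi_1=d_{y_j},\qquad d_{\hat\mu_j\an i}\pi_1=d_{y_j[i]}\quad(i\ges2).
\end{gather*}
Let $w\in N$. Then $\varphi(w)\in N\cap H_2$ and $\pi_2\varphi(w)=\pi_1(w)$, so Lemma \ref{ldown} applies to
$f=\varphi(w)$. For instance, $g'=d_r\varphi(w)$ lies in $S_r$, and it satisfies $\rho_*(g')=d_{b[1]}w$ and
$\rho_i(g')\in T_{y_1}$ for $i>0$. By linearity, $T_b\Rightarrow S_r$. The same argument gives all the other
arrows except the last.

For the last one, (\ref{epi}) gives
\[
\partial_{\hat a}\pi_1(w)=\sum_i\pi_1(\partial_{s[i]}w)+\pi_1(\partial_{y_5[1]}w)\,(\hat t-[\hat t,\hat a]).
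\]
Apply $d_{\hat t}$, and use $d_{\hat t}\pi_1=d_r$ together with Lemma \ref{ldown}. The result is
\[
\rho_*(d_t\partial_a\varphi(w))=d_r\partial_sw+d_{y_5[1]}w.
\]
Now sum this identity over the $p$ conjugates $a^iwa^{-i}\in N$, $0\les i<p$. Since
$\partial_s(awa^{-1})=a\,\partial_sw$, the first term on the right is the same for all of them, so it
contributes $0$. By (\ref{eshift}), the second terms add up to $d_{y_5}w$. Hence $d_{y_5}w\in\rho_*(S_{ta})$.
\end{proof}

\begin{proposition}\label{pinv}
We have $N\subseteq K$.
\end{proposition}

\begin{proof}
Suppose not, and take $w\in N$ with $\bar w\ne1$. Then $[w,s]\in N$ and $d_s[w,s]=\bar w-1$, so that
$S_s\ne0$. Choose a non-zero $g\in S_s$ for which the pair $(v(g),\nu(g))$ is lexicographically minimal, and
put $n=v(g)$. By Lemmas \ref{lincl} and \ref{larrows} there are two chains that end at $S_s$:
\begin{gather}
T_b\Rightarrow S_r\Rightarrow S_t\subseteq T_t\Rightarrow S_s,\label{echain1}\\
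T_c\to S_{y_1}\subseteq T_{y_1}\to\dots\to S_{y_4}\subseteq T_{y_4}\to S_{y_5}\to S_{ta}\subseteq T_t
\Rightarrow S_s.\label{echain2}
\end{gather}
By Lemma \ref{lseries}(1), an arrow takes an element to one whose value of $v$ is not larger. Hence $v\ges n$
on every space in these chains. The same holds on $S_a$, because $S_a\subseteq T_bB+T_cC$.

In particular, $v\ges n$ on $T_{y_1}+\dots+T_{y_4}$. So Lemma \ref{lseries}(2) applies to each of the four
double arrows: an element with $v=n$ is taken to an element with $v=n$, whose value of $\nu$ is not larger.

The arrow $S_s\Rightarrow S_a$ now gives $g'\in S_a$ with $v(g')=n$ and $\nu(g')\les\nu(g)$. Write
$g'=f_bB+f_cC$ with $f_b\in T_b$ and $f_c\in T_c$. Since $v(f_cC)>n$, we have $v(f_b)=n$ and
$\nu(f_b)=\nu(g')-1$. Following (\ref{echain1}) from $f_b$, we reach an element of $S_s$ with $v=n$ and
$\nu<\nu(g)$. This contradicts the choice of $g$.
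\end{proof}

Propositions \ref{pinv} and \ref{pcontr} show that $\varphi$ is simple. This proves the first case of Theorem
\ref{tmain}.

\subsection{Two twisted handles}\label{stwo}

Now let $p=2$. We keep the previous handles and add three more, $e$, $u$ and $y_0$. Only $b$ and $e$ may be
twisted, and $u,y_0$ are markers. The proof changes as follows.

\medskip
\noindent\textit{Power series.}
The group $A$ is free on $b,c,e$. The variable $e-1$ has weight $1$, and $\rho(c^iec^{-i})=e$. In the proof of
Lemma \ref{lseries} we have $(f\omega^j)\cdot e=fe\,\omega^j$, so that $M_n\cdot(e-1)\subseteq M_{n+1}$. The rest
of that proof is unchanged.

\medskip
\noindent\textit{The matching.}
The copies of $e$ form a block of their own, and Lemma \ref{lclasses}(2) holds for $e$. There is a second
exceptional longitude, $y_0\an1=y_0[1]\,y_0[0]^{-1}[u[0],s[0]]^{-1}$. In the upper part of the table, replace
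the row of $\hat y_1$ by the first four rows below, and add the fifth row to the lower part.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|c|c}
\hat e&e\an0&\text{not in }K&0\\
\hat u&e\an1&a&e'\\
\hat y_0&c\an1&a&c'\\
\hat y_1&u\an0&u&0\\\hline
\hat y_2\an1&y_0\an0&y_0&0
\end{array}
\]
The list of flipped handles of $H_1$ gains $u\an1$ and $y_0\an1$. The corresponding list for $H_2$ loses
$\hat y_2\an1$, and gains $\hat e\an1$, $\hat u\an1$ and $\hat y_0\an1$. The two lists again have the same length.

\medskip
\noindent\textit{Contraction.}
The longitudes $\hat e\an i$ lie outside $K$, like the $\hat b\an i$. In the ordering, insert $u,y_0$ between $y_2$
and $a$, insert $u',y_0'$ just before $c'$, and put $e'$ last. The class of $R_0$ is now $(b-1)b'+(e-1)e'$, and
$\psi(\Lambda e')=0$. With these changes the proof of Proposition \ref{pcontr} applies.

\medskip
\noindent\textit{Invariant normal subgroups.}
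The bar sends $\hat e$ to $e$. The new or modified non-trivial values in (\ref{epi}) are
\begin{gather*}
\pi_1(e[0])=\hat e,\qquad\pi_1(e[1])=\hat u\,\hat e,\qquad\pi_1(c[1])=\hat y_0\,\hat b\an1,\\
\pi_1(u[i])=\hat y_1,\qquad\pi_1(y_0[1])=[\hat y_1,\hat a].
\end{gather*}
Let $S_{y_1a}$ be the span of the $d_{y_1}\partial_aw$ with $w\in N$. The commutator $[\hat y_1,\hat a]$ does not
contribute to $d_{\hat t}\partial_{\hat a}\pi_1$, and $[\hat t,\hat a]$ does not contribute to
$d_{\hat y_1}\partial_{\hat a}\pi_1$. So the proofs of Lemmas \ref{lincl}--\ref{larrows} hold also with $(u,y_1,y_0)$
in place of $(r,t,y_5)$, for single arrows. They replace the arrow $T_c\to S_{y_1}$ by the two chains
\[
T_c\to S_{y_0}\to S_{y_1a}\subseteq T_{y_1},\qquad T_e\to S_u\to S_{y_1}\subseteq T_{y_1},
\]
and they give $S_a\subseteq T_bB+T_cC+T_e(e-1)$. The other arrows are unchanged. In the proof of Proposition
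\ref{pinv} we therefore have $v\ges n$ on $T_e$ too. The additional summand of $g'$, which lies in $T_e(e-1)$, has
$v>n$, and the argument ends as before. This completes the proof of Theorem \ref{tmain}.\ep

\section{Results on Demushkin groups}\label{sgroups}

\begin{remark}\label{rfacts}
We recall some facts about a Demushkin group $G$ of rank $d\ges3$; see \cite{Lab67} and
\cite[I.4.5 and II.5.6]{Ser97}.
\begin{enumerate}
\item The group $G$ is torsion-free and not free. An open subgroup of index $n$ is a Demushkin group of rank
$2+n(d-2)$, and every closed subgroup of infinite index is free.
\item The orientation character $\chi:G\to\Z_p^*$ is canonical, and it restricts to the orientation character of
each open subgroup.
\item Write $(x,y)=x^{-1}y^{-1}xy$. If $d$ is even, then $G$ is defined by one relator
\[
x_1^{\alpha}(x_1,x_2)\,x_3^{\beta}(x_3,x_4)\,(x_5,x_6)\cdots(x_{d-1},x_d),\qquad\alpha,\beta\in p\Z_p,
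\]
and one may take $\beta=0$ if $q\neq2$ \cite[Theorem 1]{Lab67}.
\item If $\K$ is a finite extension of $\Q_p$ containing a primitive $p$-th root of unity, then $G_\K(p)$ is a
Demushkin group of rank $[\K:\Q_p]+2$, and $\chi$ is the cyclotomic character.
\end{enumerate}
\end{remark}

\noindent\textbf{Proof of Theorem \ref{tA}.}
We have $x^\alpha(x,y)=h(y^{-1},x;1-\alpha)$. By Remark \ref{rfacts}(3), $G$ has a standard presentation with $d/2$
handles. At most two of them are twisted, and at most one if $q\ne2$. Moreover, $q=2$ implies $p=2$. So $G$ is
self-similar of index $p$ by Theorem \ref{tmain}. A proper open subgroup of $G$ is a Demushkin group of even rank at
least $42$, so the same argument applies to it.\ep

\noindent\textbf{Proof of Theorem \ref{tB}.}
Apply Theorem \ref{tA} and Remark \ref{rfacts}(4). For the first assertion, note that $[\K:\Q_p]\ges p-1$.\ep

\noindent\textbf{Proof of Theorem \ref{tD}.}
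Let $\varphi:H_1\to G$ be simple of index $p$. Two non-trivial normal subgroups of $H_1$ intersect non-trivially.
Otherwise $G$ would contain $\Z_p^2$, contrary to Remark \ref{rfacts}(1). The intersection of the $p$ conjugates of
$\ker\varphi$ is a $\varphi$-invariant normal subgroup of $G$, so it is trivial. Hence $\varphi$ is injective. Its image
$H_2$ is not free, so it is open, and it has index $p$ by the rank formula. By simplicity, $H_2\ne H_1$.

For transitivity we adapt an argument that goes back to Sims and Glauberman \cite{Si67,Gl69}. Put $P_0=G$ and
$P_{n+1}=\varphi^{-1}(P_n\cap H_2)$. Then $P_n$ is the stabilizer of a vertex of level $n$, and we must show that
$[G:P_n]=p^n$. If $P_n\not\subseteq H_2$, then $[P_n:P_{n+1}]=p$. So assume that $P_m\subseteq H_2$, with $m$ minimal.
Then $V=P_m$ has index $p^m$, it equals $P_{m+1}$, and $\varphi(V)=V$.

For $i+j\les m$ let $G_{i,j}=\varphi^i(P_{i+j})$. This subgroup has index $p^{i+j}$ in $G$, and it equals $V$ when
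$i+j=m$. If $i+j<m$, then $G_{i,j+1}$ and $G_{i+1,j}=\varphi(G_{i,j+1})$ are maximal subgroups of $G_{i,j}$. In
particular, $G_{i,j}$ normalizes $V$ when $i+j=m-1$. When $i+j<m-1$ the two maximal subgroups are distinct. Otherwise
$G_{i,j+1}$ would be $\varphi$-invariant, hence contained in $V$, which has larger index. So they generate $G_{i,j}$.
By descending induction, $G=G_{0,0}$ normalizes $V$. This contradicts simplicity.\ep

\noindent\textbf{Proof of Theorem \ref{tC}.}
Let $W=\ker\chi$. Since $G/W$ needs two generators and $G$ needs three, $W_0=W\cap\Phi(G)$ has index $2$ in $W$. Hence
$H\cap W=W_0$ for every maximal subgroup $H$ that does not contain $W$. Also $W_0\supseteq[G,G]\neq1$.

Suppose that $G$ has a simple virtual endomorphism of index $2$. By Theorem \ref{tD}, it is an isomorphism
$\varphi:H_1\to H_2$ between maximal subgroups. By Remark \ref{rfacts}(2), $\chi\varphi=\chi$ on $H_1$, so that
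$\varphi(H_1\cap W)=H_2\cap W$. If $W\subseteq H_1$, then $W$ is $\varphi$-invariant. Otherwise
$\chi(H_2)=\chi(H_1)=\chi(G)$, so $W\not\subseteq H_2$ and $\varphi(W_0)=W_0$. In both cases we have a contradiction.

Finally, $G_{\Q_2}(2)$ has rank $3$, and its cyclotomic character maps onto $\Z_2^*$, which is not procyclic.\ep

\begin{remark}\label{rfree}
If all the meridians are deleted from Sections \ref{sconstr}--\ref{sinv}, then the changes of basis need no
justification and no flips are required. The same proof then gives a simple isomorphism between two maximal subgroups of
any free pro-$p$ group of finite rank at least $11$. Consequently, for $G$ as in Theorem \ref{tA}, every non-trivial
finitely generated closed subgroup of $G$ that is not free of rank between $2$ and $10$ is self-similar of index $p$.
\end{remark}

\section{Open problems}\label{sopen}

The bound $22$ counts the generators used by our construction, and we have no reason to think that it is sharp. The
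obstruction in Theorem \ref{tC} requires that $\ker\chi$ have cyclic image in $G/\Phi(G)$, which does not happen in rank
at least $4$.

\medskip
\noindent\textbf{Question 1.} Is every Demushkin group of even rank at least $4$ self-similar of index $p$?

\medskip
In odd rank, which occurs only for $p=2$, the relator contains a square that does not belong to any handle, and our method
does not apply.

\medskip
\noindent\textbf{Question 2.} Is any Demushkin group of odd rank at least $5$ self-similar of index $2$?

\medskip
The actions that we have constructed are level-transitive, but the groups are not weakly branch, since they contain no copy
of $\Z_p^2$.

\medskip
\noindent\textbf{Question 3.} Can a faithful self-similar action of a Demushkin group on the $p$-ary tree have positive
Hausdorff dimension?

\end{document}
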